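\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}

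\title{Anomalous Diffusion and the Huygens Principle for Euclidean Extensions of Intermittent Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider equivariant observables of compact group extensions of Pomeau-Manneville maps. Gottwald and Melbourne conjectured that such an observable satisfies a stable law whenever its value at the neutral fixed point has a component fixed by the rotation there. We settle this conjecture. It holds, together with weak convergence to a L\'evy process in the $\cM_1$ topology, if the H\"older exponent of the cocycle exceeds an explicit threshold, and in particular for all Lipschitz cocycles. At the threshold it is false. For the Euclidean group, this proves the predicted superdiffusion in odd dimensions. We also find the optimal H\"older exponent for normal diffusion in even dimensions.
\end{abstract}

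\textbf{Keywords:} Compact group extensions, intermittency, functional limit theorems, L\'evy processes, induced dynamical systems

\textbf{MSC codes:} 37A50; 37D25, 37C80, 60F17, 60G52

\section{Introduction}

When a chaotic orbit spends long periods near a neutral fixed point, its ergodic sums may grow faster than diffusively. For Pomeau-Manneville maps, Gou\"ezel~\cite{G04} proved convergence to stable laws. Melbourne \& Zweim\"uller~\cite{MZ} proved the corresponding weak invariance principle (WIP). They induced, and used the Skorohod $\cM_1$ topology to replace each long excursion by a single jump. The theory now covers vector-valued observables~\cite{CFKM}, billiards with cusps~\cite{MV}, fast-slow systems~\cite{CFKM,CKM} and local limit theorems~\cite{MPT}.

Less is known for systems with Euclidean symmetry. Here the position of a pattern in $\R^d$ is an ergodic sum for a compact group extension of the shape dynamics. Periodic shape dynamics typically gives bounded motion for $d$ even and linear drift for $d$ odd~\cite{AM}, while strongly chaotic shape dynamics gives Brownian motion for all $d$~\cite{NMA,FMT03,MN}. For intermittent shape dynamics, Gottwald \& Melbourne~\cite{GM13} predicted a \emph{Huygens principle}: diffusion is normal in even dimensions and anomalous in odd dimensions. They proved the first half in~\cite{GM16}. The second half was formulated, for all compact connected groups, as~\cite[Conjecture~1.7]{GM16}. As far as we know, it has remained open.

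In this paper, we decide exactly when the conjecture holds. The answer depends on the regularity of the cocycle and on the rotation at the neutral fixed point.

The proof is based on the idea of~\cite{MZ}: a WIP for an induced system lifts in the $\cM_1$ topology if long excursions are nearly monotone. Two difficulties arise. First, the induced group extension is not Gibbs-Markov and is only assumed to be ergodic, so the stable limit theorems of~\cite{AD,TK,KPZ,CFKM} do not apply to it. We deal with this by combining martingale approximation with an ergodic theorem that is uniform over the relevant test functions. Second, the direction of travel can turn during an excursion. The thresholds below mark the point at which long excursions cease to be straight.

We now state the results. Let $X=[0,1]$ and let $f:X\to X$ be the map of~\cite{LSV},
\begin{equation}\label{eq-LSV}
f(x)=\begin{cases} x(1+2^\gamma x^\gamma), & x\in[0,\frac12],\\ 2x-1, & x\in(\frac12,1],\end{cases}
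\qquad \gamma\in[\tfrac12,1),\quad \alpha=1/\gamma,
\end{equation}
with absolutely continuous invariant probability measure $\mu$. Let $G$ be a closed connected subgroup of $\SO(d)$, with Lie algebra $\fg$ and Haar probability measure $\nu$. (For an orthogonal representation of a compact connected Lie group, only the image in $\SO(d)$ matters.) Given H\"older maps $h:X\to G$ and $v:X\to\R^d$, define
\begin{equation}\label{eq-ext}
f_h(x,g)=(fx,gh(x)),\qquad \phi(x,g)=gv(x),\qquad \phi_n=\sum_{j=0}^{n-1}\phi\circ f_h^j .
\end{equation}
Then $\phi_n$ is the translation component of the extension of $f$ by the cocycle $(h,v)$ with values in $G\ltimes\R^d$. As in~\cite{GM16}, we assume that $m=\mu\times\nu$ is ergodic for $f_h$ and that $\int\phi\,dm=0$.

Set $h_*=h(0)$ and let $w$ be the orthogonal projection of $v(0)$ onto $\Fix h_*=\ker(h_*-I)$. For $p\in(1,2]$, set
\[
B_p(n)=n^{1/p}\ \ (p<2),\qquad B_2(n)=(n\log n)^{1/2}.
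\]
The conjecture asserts that if $w\ne0$, then $\phi_n/B_\alpha(n)$ converges in distribution to an $\alpha$-stable law (a normal law if $\alpha=2$).

Let $\fz=\{A\in\fg:Ah_*=h_*A\}$ and define
\[
\eta_*=\begin{cases}
\gamma & \text{if }\fz w\ne0,\\
\gamma/(1+\gamma) & \text{if }\fz w=0\text{ and }\fg w\neq0,\\
0 & \text{if }\fg w=0.
\end{cases}
\]
For $u\in\R^d$, let $Z_{p,u}$ be the $p$-stable L\'evy process with
\[
\E\, e^{i\langle\xi,Z_{p,u}(t)\rangle}
=\exp\Bigl\{-tc_p\int_G|\langle\xi,gu\rangle|^p\bigl(1-i\sgn\langle\xi,gu\rangle\tan\tfrac{\pi p}2\bigr)\,d\nu(g)\Bigr\},
\]
where $c_p=\Gamma(1-p)\cos(\pi p/2)$ for $p<2$ and $c_2=\frac12$. Finally, let $K=\frac14\alpha^\alpha\frac{d\mu}{dx}(\frac12)$.

\begin{theorem}\label{thm-pos}
Suppose that $w\neq0$, that $v$ is H\"older, and that $h\in C^\eta$ for some $\eta>\eta_*$. Then $W_n(t)=\phi_{\lfloor nt\rfloor}/B_\alpha(n)$ converges weakly to $Z_{\alpha,w}(Kt)$ in the strong $\cM_1$ topology. This holds with respect to every probability measure absolutely continuous with respect to $m$, and also with respect to $P\times\delta_g$ for every probability measure $P\ll\mu$ and every $g\in G$.
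\end{theorem}

The condition on $h$ is optimal for all values of $G$, $h(0)$ and $v(0)$.

\begin{theorem}\label{thm-neg}
Let $h_*\in G$ and $v_*\in\R^d$, and suppose that the projection $w$ of $v_*$ onto $\Fix h_*$ satisfies $\fg w\ne0$. Then there exists $h\in C^{\eta_*}$, with $h(0)=h_*$ and $m$ ergodic, having the following property. For every H\"older $v$ with $v(0)=v_*$ and $\int\phi\,dm=0$, the sequence $\phi_n/B_\alpha(n)$ does not converge in distribution.
\end{theorem}

We recall what is known in the complementary case. If $w=0$ and $h,v\in C^\eta$ with $\eta>\gamma-\frac12$, then $n^{-1/2}\phi_{\lfloor nt\rfloor}$ converges weakly to Brownian motion~\cite[Theorem~1.6]{GM16}. Since $\gamma/(1+\gamma)>\gamma-\frac12$, the counterexamples in Theorem~\ref{thm-neg} lie within the regularity class considered there. When $h_*$ has no nonzero fixed vector, we can replace $\gamma-\frac12$ by the optimal exponent.

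\begin{theorem}\label{thm-even}
Suppose that $\gamma>\frac12$ and $\Fix h_*=\{0\}$. Set $\eta_0=(\gamma-\frac12)/(1+\gamma)$.
\newline\textbf{a)} If $h,v\in C^\eta$ with $\eta>\eta_0$, then $n^{-1/2}\phi_{\lfloor nt\rfloor}$ converges weakly to a (possibly degenerate) Brownian motion.
\newline\textbf{b)} Let $0<\eta\le\eta_0$ and $p=\alpha/(1-(1+\alpha)\eta)\in(\alpha,2]$. There exist a Lipschitz cocycle $h$, with $h(0)=h_*$ and $m$ ergodic, and $v\in C^\eta$, such that $\phi_{\lfloor nt\rfloor}/B_p(n)$ converges weakly in the strong $\cM_1$ topology to a nonzero $p$-stable L\'evy process.
\end{theorem}

\begin{remark}[The Huygens principle]
Let $G=\SO(d)$, $d\ge2$, and $\gamma>\frac12$. For an open dense set of $h_*$, the dimension of $\Fix h_*$ is $1$ if $d$ is odd and $0$ if $d$ is even.

Suppose that $d$ is odd and $w\ne0$. Each $A\in\fz$ is skew-symmetric and preserves the line $\Fix h_*$, so $Aw=0$. Hence $\eta_*=\gamma/(1+\gamma)<\frac12$. For $\eta>\eta_*$ the limit is the isotropic $\alpha$-stable process with characteristic function $e^{-tc|\xi|^\alpha}$, where
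\[
c=Kc_\alpha|w|^\alpha\,\frac{\Gamma(\frac d2)\Gamma(\frac{\alpha+1}2)}{\sqrt\pi\,\Gamma(\frac{d+\alpha}2)} .
\]
If $d$ is even, the limit is Brownian motion for $\eta>\eta_0$. Neither exponent can be lowered.
\end{remark}

The paper is organised as follows. Section~\ref{sec-abs} contains our abstract result, Theorem~\ref{thm-main}, on inducing the WIP for group extensions. It is proved in Section~\ref{sec-proof}. In Section~\ref{sec-ex} we apply it to the maps~\eqref{eq-LSV} and prove Theorems~\ref{thm-pos}, \ref{thm-neg} and~\ref{thm-even}. Throughout, $C$ denotes a constant that may change from line to line, and matrices carry the operator norm.

\section{Inducing a weak invariance principle for group extensions}\label{sec-abs}

\subsection{Preliminaries}

\textbf{Distributional convergence.} We write $\overset{P}{\Longrightarrow}$ for convergence in distribution under $P$, and $\overset{\cL(m)}{\Longrightarrow}$ if this holds for all probability measures $P\ll m$. We use the following form of Eagleson's theorem~\cite[Theorem~1]{Z07}.

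\begin{proposition}\label{prop-Eag}
Let $T$ be an ergodic measure preserving map of a probability space $(\Omega,m)$, and let $Q_n$ be measurable maps from $\Omega$ to a separable metric space. Suppose that $\dist(Q_n\circ T,Q_n)\to0$ in measure. If $Q_n\overset{P}{\Longrightarrow}Q$ for one probability measure $P\ll m$, then $Q_n\overset{\cL(m)}{\Longrightarrow}Q$.
\end{proposition}

\noindent\textbf{Skorohod spaces.} Let $\cD$ be the space of cadlag paths $\psi:[0,\infty)\to\R^d$. Our reference is~\cite[Chapter~12]{Whitt}, and $\cJ_1$ and $\cM_1$ always denote the strong topologies. The completed graph of $\psi$ is obtained by filling each jump with a line segment. A parametrization is a continuous nondecreasing map $(\lambda,\chi)$ onto the completed graph, where $\lambda$ is the time component. The distance $d_{\cM_1,T}$ between two paths on $[0,T]$ is the infimum of the uniform distances between their parametrizations. It is bounded above by the $\cJ_1$ distance, and hence by the uniform distance.

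Convergence $\psi_n\to\psi$ in $(\cD,\cM_1)$ means that $d_{\cM_1,T}(\psi_n,\psi)\to0$ at continuity points $T$ of $\psi$. Equivalently, there are parametrizations on $[0,\infty)$ that converge locally uniformly~\cite[Theorem~12.9.3]{Whitt}. If $\sigma$ is a homeomorphism of $[0,\infty)$ and $(\lambda,\chi)$ parametrizes $\psi$, then $(\sigma^{-1}\circ\lambda,\chi)$ parametrizes $\psi\circ\sigma$. Therefore
\begin{equation}\label{eq-comp}
(\psi,\sigma)\mapsto\psi\circ\sigma\quad\text{is continuous in $\cM_1$,}
\end{equation}
where homeomorphisms carry the topology of locally uniform convergence.

\medskip\noindent\textbf{L\'evy processes.} Set $\rho(t)=\min\{t,t^2\}$. Let $\cK$ be the space of Lipschitz functions $k:\R^d\to\R$ that are $C^2$ near $0$ and satisfy $k(0)=0$, $Dk(0)=0$. For $k\in\cK$,
\begin{equation}\label{eq-k}
|k(z)-k(z')|\le C|z-z'|\min\{1,|z|+|z'|\},\qquad |k(z)|\le C\rho(|z|).
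\end{equation}
Let $Z$ be an integrable mean zero L\'evy process with Gaussian covariance $\Sigma$ and L\'evy measure $\Pi$. We define
\[
\Lambda_Z(k)=\tfrac12\operatorname{tr}\bigl(\Sigma D^2k(0)\bigr)+\int k\,d\Pi,\qquad k\in\cK .
\]
For $Z=Z_{p,u}$ and $\bar k(t)=\int_Gk(tgu)\,d\nu(g)$, this reads
\begin{equation}\label{eq-Lambda}
\Lambda_Z(k)=\int_0^\infty \bar k(t)\,p\,t^{-p-1}\,dt\ \ (p<2),\qquad \Lambda_Z(k)=\tfrac12\bar k''(0)\ \ (p=2).
\end{equation}

\subsection{Statement of the main result}

Let $f$ be an ergodic measure preserving map of a probability space $(X,\mu)$. Let $Y\subset X$ have positive measure, with first return time $r$, first return map $F=f^r$ and normalised measure $\mu_Y$. Let $h:X\to G$ and $v:X\to\R^d$ be measurable with $v$ bounded, and define $f_h$ and $\phi$ by~\eqref{eq-ext}. Write
\[
h_j=h\,(h\circ f)\cdots(h\circ f^{j-1}),\qquad v_\ell=\sum_{j=0}^{\ell-1}h_j\,(v\circ f^j),
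\]
so that $\phi_\ell(x,g)=gv_\ell(x)$. On $Y$ we set $H=h_r$ and $V=v_r$. The first return map of $f_h$ to $Y\times G$ and the induced observable are
\[
F_H(y,g)=(Fy,gH(y)),\qquad \Phi(y,g)=gV(y).
\]
Let $m_Y=\mu_Y\times\nu$ and $\Phi_n=\sum_{j<n}\Phi\circ F_H^j$.

We assume that $F$ is a Gibbs-Markov map with full branches, and that $H$ and $V$ are regular, in the following sense.
\begin{itemize}
\item[(H1)] $Y$ is a Borel subset of a compact metric space, with metric $d_Y$. There is a countable partition $\beta$ such that $r$ is constant on each $a\in\beta$, and $F:a\to Y$ is a bijection with inverse $y\mapsto y_a$. The transfer operator of $(F,\mu_Y)$ is $u\mapsto\sum_aq_a(y)u(y_a)$, where $q_a>0$ and $\sum_aq_a\equiv1$. For some $\theta\in(0,1)$ and all $a,y,y'$,
\[
d_Y(y_a,y'_a)\le\theta d_Y(y,y'),\qquad |\log q_a(y)-\log q_a(y')|\le Cd_Y(y,y').
\]
\item[(H2)] There exists $\epsilon>0$ such that $r\in L^{1+\epsilon}(\mu_Y)$ and
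\begin{align*}
|H(y_a)-H(y'_a)|&\le Cr(a)^\epsilon d_Y(y,y'),\\
|V(y_a)-V(y'_a)|&\le Cr(a)^{1+\epsilon}d_Y(y,y').
\end{align*}
\item[(H3)] There are a function $R$, constant on each $a\in\beta$, with $1\le R\le r$ and $|V|\le CR$, and a sequence $B(n)>0$, such that
\[
B(n)^2/n\to\infty,\qquad \sup_n\,n\int_Y\rho(R/B(n))\,d\mu_Y<\infty .
\]
\end{itemize}

To measure how far an excursion is from a monotonically traversed segment, define
\[
V^\sharp(y)=\inf_{0=s_0<s_1<\dots<s_{r(y)}=1}\ \max_{0\le\ell\le r(y)}|v_\ell(y)-s_\ell V(y)| .
\]
This plays the role of the function $\Phi^*$ in~\cite{MZ}. Another vector-valued version is used in~\cite{CFKM}.

\begin{theorem}[\textbf{Inducing a WIP for group extensions}]\label{thm-main}
Assume (H1)--(H3), that $m=\mu\times\nu$ is ergodic for $f_h$, and that $\int\phi\,dm=0$. Let $Z$ be an integrable mean zero L\'evy process and let $\cN\subset\N$ be infinite. Suppose that, as $n\to\infty$ in $\cN$,
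\begin{equation}\label{eq-DA}
n\int_{Y\times G}k(\Phi/B(n))\,dm_Y\to\Lambda_Z(k)\quad\text{for all }k\in\cK .
\end{equation}
Then the following hold as $n\to\infty$ in $\cN$.
\newline\textbf{a)} $P_n(t):=\Phi_{\lfloor nt\rfloor}/B(n)$ satisfies $P_n\overset{m_Y}{\Longrightarrow}Z$ in $(\cD,\cJ_1)$.
\newline\textbf{b)} $\phi_n/B(n)\overset{\cL(m)}{\Longrightarrow}Z(\mu(Y))$.
\newline\textbf{c)} Suppose in addition that
\begin{equation}\label{eq-straight}
n\,\mu_Y(V^\sharp>\delta B(n))\to0\quad\text{for all }\delta>0.
\end{equation}
Then $W_n(t):=\phi_{\lfloor nt\rfloor}/B(n)$ satisfies $W_n\overset{\cL(m)}{\Longrightarrow}(Z(\mu(Y)t))_{t\ge0}$ in $(\cD,\cM_1)$. The same limit is obtained under $P\times\delta_{g_0}$ for all probability measures $P\ll\mu$ and all $g_0\in G$.
\end{theorem}

\begin{remark}
Condition~\eqref{eq-DA} is the classical condition for convergence of sums of independent copies of $\Phi$. It involves $V$ only through $|V|$ and the $G$-orbit of $V/|V|$. No mixing assumption is made on $f_h$ or $F_H$.
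\end{remark}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-proof}

Under the assumptions of the theorem, $F_H$ is ergodic and $\int\Phi\,dm_Y=0$, by the standard properties of first return maps. Since $\int q_a\,d\mu_Y=\mu_Y(a)$, hypothesis (H1) gives
\begin{equation}\label{eq-q}
q_a(y)\le C\mu_Y(a),\qquad |q_a(y)-q_a(y')|\le C\mu_Y(a)d_Y(y,y').
\end{equation}

\subsection{The transfer operator}

The transfer operator of $(F_H,m_Y)$ is
\[
(Lu)(y,g)=\sum_{a\in\beta}q_a(y)\,u\bigl(y_a,gH(y_a)^{-1}\bigr).
\]
For a function $u$ on $Y\times G$, let $|u|_Y$ be the supremum over $g$ of its Lipschitz constant in $y$. Define $|u|_G$ in the same way with the variables exchanged. The first lemma does not use ergodicity.

\begin{lemma}\label{lem-LY}
Assume (H1) and (H2). For all $j\ge1$ we have $|L^ju|_\infty\le|u|_\infty$, $|L^ju|_G\le|u|_G$, and
\[
|L^ju|_Y\le\theta^j|u|_Y+C(|u|_\infty+|u|_G).
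\]
\end{lemma}

\begin{proof}
The first two bounds hold because $\sum_aq_a=1$ and the metric on $G$ is bi-invariant. By~\eqref{eq-q} and (H2),
\[
|Lu|_Y\le C|u|_\infty+\theta|u|_Y+C|u|_G\sum_a\mu_Y(a)r(a)^\epsilon .
\]
The sum is finite, and the third bound follows by iteration.
\end{proof}

Next we obtain a decomposition of Gordin type~\cite{Gordin}. For equivariant observables this follows~\cite{FMT03,MN,GM16}.

\begin{lemma}\label{lem-Gordin}
There is a bounded Lipschitz function $U:Y\to\R^d$ such that, with $\chi(y,g)=gU(y)$, the observable $\Psi=\Phi+\chi-\chi\circ F_H$ satisfies $L\Psi=0$ a.e.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the Banach space of functions $u(y,g)=gU(y)$ with $U$ Lipschitz, normed by $|u|_\infty+|u|_Y$. It is preserved by $L$, and $|u|_G\le|u|_\infty$ on $\mathcal E$. Its unit ball is precompact in the uniform norm. By Lemma~\ref{lem-LY} and Hennion's theorem~\cite{Hennion}, $L:\mathcal E\to\mathcal E$ is power bounded with essential spectral radius at most $\theta$. Hence $\mathcal E=\ker(I-L)\oplus\operatorname{ran}(I-L)$, and $N^{-1}\sum_{j<N}L^j$ converges to the projection onto the first summand.

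Now $L\Phi(y,g)=g\sum_aq_a(y)H(y_a)^{-1}V(y_a)$. The function $H(y_a)^{-1}V(y_a)$ is bounded by $Cr(a)$ and has Lipschitz constant at most $Cr(a)^{1+\epsilon}$. Thus $L\Phi\in\mathcal E$ by~\eqref{eq-q}. By the mean ergodic theorem, $N^{-1}\sum_{j<N}L^j(L\Phi)\to\int\Phi\,dm_Y=0$ in $L^1$. So the component of $L\Phi$ in $\ker(I-L)$ vanishes a.e., and $L\Phi=\chi-L\chi$ a.e.\ for some $\chi\in\mathcal E$. Since $L(\chi\circ F_H)=\chi$, we obtain $L\Psi=0$.
\end{proof}

\subsection{A uniform ergodic theorem}

The next lemma takes the place of a mixing assumption.

\begin{lemma}\label{lem-erg}
Let $u_n:Y\times G\to\R$ satisfy $|u_n|_\infty+|u_n|_G\le C$ and $|u_n|_Y\le Cn$. Then for each $t>0$,
\[
\frac1n\sum_{j=0}^{\lfloor nt\rfloor-1}u_n\circ F_H^j-t\int u_n\,dm_Y\to0\quad\text{in }L^2(m_Y).
\]
\end{lemma}

\begin{proof}
We may suppose that $\int u_n\,dm_Y=0$. Let $j_n=\lceil\log n/|\log\theta|\rceil$. By Lemma~\ref{lem-LY}, the functions $L^{j_n}u_n$ are uniformly bounded and uniformly Lipschitz. Hence they form a precompact set of mean zero functions in $L^1$. The contractions $N^{-1}\sum_{l<N}L^l$ converge strongly to zero on mean zero $L^1$ functions, so they converge uniformly on this set:
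\[
e_N:=\sup_n\Bigl|N^{-1}\sum_{l<N}L^{l+j_n}u_n\Bigr|_1\to0\quad\text{as }N\to\infty .
\]
Consequently
\[
\max_{i\le nt}\Bigl|\sum_{l=1}^iL^lu_n\Bigr|_1\le Cj_n+\max_{N\le nt+1}Ne_N=o(n).
\]
With $N=\lfloor nt\rfloor$, we conclude that
\[
\int\Bigl(\sum_{j<N}u_n\circ F_H^j\Bigr)^2dm_Y
=N\int u_n^2\,dm_Y+2\sum_{i=1}^{N-1}\int u_n\sum_{l=1}^iL^lu_n\,dm_Y=o(n^2),
\]
as required.
\end{proof}

\begin{lemma}\label{lem-un}
Let $k\in\cK$. The functions $u_n=nL\bigl(k(\Psi/B(n))\bigr)$ satisfy the hypotheses of Lemma~\ref{lem-erg}, and $\int u_n\,dm_Y\to\Lambda_Z(k)$ along $\cN$.
\end{lemma}

\begin{proof}
We have
\[
u_n(y,g)=n\sum_aq_a(y)\,k\bigl(gS_a(y)/B(n)\bigr),\quad S_a(y)=H(y_a)^{-1}(V+U)(y_a)-U(y).
\]
Here $|S_a|\le CR(a)$, and $S_a$ has Lipschitz constant at most $Cr(a)^{1+\epsilon}$. By~\eqref{eq-k}, $|k(gz)-k(g'z)|\le C|g-g'|\rho(|z|)$. Therefore~\eqref{eq-q} and (H3) give
\[
|u_n|_\infty+|u_n|_G\le Cn\int\rho(R/B(n))\,d\mu_Y\le C,\qquad
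|u_n|_Y\le C+\frac{Cn}{B(n)}\int r^{1+\epsilon}\,d\mu_Y\le Cn .
\]
Since $\Psi-\Phi$ is bounded, \eqref{eq-k} also gives
\[
n\int\bigl|k(\Psi/B(n))-k(\Phi/B(n))\bigr|\,dm_Y\le CnB(n)^{-2}\int R\,d\mu_Y\to0 .
\]
The last assertion now follows from~\eqref{eq-DA}.
\end{proof}

\subsection{Convergence for the induced system}

We use the following criterion, which is~\cite[Theorem~VIII.2.17]{JS} specialised to triangular arrays. It goes back to Durrett \& Resnick~\cite{DR}, and an approach of this kind to stable laws in dynamics is taken in~\cite{TK}. Fix a compactly supported Lipschitz map $\tau:\R^d\to\R^d$ with $\tau(z)=z$ for $|z|\le1$.

\begin{proposition}\label{prop-JS}
Let $(\xi_{n,i})_{i\ge1}$ be random vectors adapted to a filtration $(\cG_i)_{i\ge0}$. Suppose that the following limits hold in probability, locally uniformly in $t$:
\begin{itemize}
\item[(i)] $\sum_{i\le nt}\E[\tau(\xi_{n,i})\mid\cG_{i-1}]\to-t\int(z-\tau(z))\,d\Pi$;
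\item[(ii)] $\sum_{i\le nt}\operatorname{Cov}[\tau(\xi_{n,i})\mid\cG_{i-1}]\to t\bigl(\Sigma+\int\tau\tau^T\,d\Pi\bigr)$;
\item[(iii)] $\sum_{i\le nt}\E[k(\xi_{n,i})\mid\cG_{i-1}]\to t\int k\,d\Pi$ for all bounded Lipschitz $k$ vanishing near $0$.
\end{itemize}
Then $S_n(t)=\sum_{i\le nt}\xi_{n,i}$ converges weakly to $Z$ in $(\cD,\cJ_1)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm-main}(a)]
Let $(\omega_j)_{j\in\mathbb Z}$ be the stationary process with marginal $m_Y$ and $\omega_{j+1}=F_H\omega_j$. Put $\cG_i=\sigma(\omega_{-i})$, which increases with $i$, and $\xi_{n,i}=\Psi(\omega_{-i})/B(n)$. For integrable $u$,
\[
\E[u(\omega_{-i})\mid\cG_{i-1}]=(Lu)(\omega_{-i+1}).
\]
In particular $\E[\xi_{n,i}\mid\cG_{i-1}]=0$. For $k\in\cK$, Lemmas~\ref{lem-erg} and~\ref{lem-un} give
\begin{equation}\label{eq-cond}
\sum_{i\le nt}\E[k(\xi_{n,i})\mid\cG_{i-1}]=\frac1n\sum_{i\le nt}u_n(\omega_{-i+1})\to t\Lambda_Z(k)
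\end{equation}
in probability. Each term of the left-hand sum is bounded by $C/n$, so the convergence is locally uniform in $t$.

Condition (iii) is a special case of~\eqref{eq-cond}. Condition (i) follows on taking $k$ to be a component of $z-\tau(z)$, since the conditional mean of $\xi_{n,i}$ vanishes. The same choice shows that $|\E[\tau(\xi_{n,i})\mid\cG_{i-1}]|\le C/n$. The products of conditional means in (ii) therefore contribute $O(1/n)$ in total, and (ii) follows on taking $k$ to be an entry of $\tau\tau^T$. Hence $S_n$ converges weakly to $Z$.

Let $T\in\N$. By stationarity, the process $B(n)^{-1}\sum_{j<\lfloor nt\rfloor}\Psi\circ F_H^j$, $0\le t<T$, has the same law as $S_n(T^-)-S_n((T-t)^-)$. This time reversal, as a map into paths on $[0,T-1]$, is $\cJ_1$-continuous at paths with no jump at $1$ or $T$. It also preserves the law of $Z$. Since $T$ is arbitrary, the forward sums of $\Psi$ converge weakly to $Z$ in $(\cD,\cJ_1)$. They differ from $P_n$ by at most $2|U|_\infty/B(n)$.
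\end{proof}

\subsection{Control of excursions}

We now return to $f_h$, following the scheme of~\cite{MZ}. On $Y$, let $r_j=\sum_{i<j}r\circ F^i$ and $N_n=\max\{j:r_j\le n\}$. By the ergodic theorem, $N_n/n\to\mu(Y)$ a.e. Note also that
\begin{equation}\label{eq-inv}
|\phi_n\circ f_h-\phi_n|\le2|v|_\infty\quad\text{for all }n .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-main}(b)]
Since $Z$ is a.s.\ continuous at $\mu(Y)$, part (a) gives
\[
\Phi_{N_n}/B(n)=P_n(N_n/n)\overset{m_Y}{\Longrightarrow}Z(\mu(Y)).
\]
Moreover $|\phi_n-\Phi_{N_n}|\le|v|_\infty(n-r_{N_n})$. By invariance of $\mu$,
\[
\mu_Y(n-r_{N_n}>M)\le\mu(Y)^{-1}\mu\bigl(x:f^jx\notin Y\text{ for }0\le j\le M\bigr),
\]
which tends to zero as $M\to\infty$. So $\phi_n-\Phi_{N_n}$ is tight and $\phi_n/B(n)\overset{m_Y}{\Longrightarrow}Z(\mu(Y))$. Apply Proposition~\ref{prop-Eag} and~\eqref{eq-inv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(c)]
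Let $\widetilde P_n$ be the linear interpolation of $P_n$ between the times $j/n$. On $[j/n,(j+1)/n]$, the completed graphs of $P_n$ and $\widetilde P_n$ can be parametrized with equal spatial components: $\widetilde P_n$ waits while $P_n$ runs along its constant piece, and then both traverse the same segment. Thus $d_{\cM_1,T}(P_n,\widetilde P_n)\le1/n$ for $T\in\N$, and $\widetilde P_n\overset{m_Y}{\Longrightarrow}Z$ in $(\cD,\cM_1)$.

Choose $0=s_0(y)<\dots<s_{r(y)}(y)=1$ with $\max_\ell|v_\ell-s_\ell V|\le V^\sharp+1$. This can be done measurably, using rational values. Let $\sigma$ be the homeomorphism of $[0,\infty)$ that is affine between consecutive integers and satisfies
\[
\sigma(r_j+\ell)=j+s_\ell\circ F^j,\qquad 0\le\ell\le r\circ F^j .
\]
Set $\sigma_n(t)=\sigma(nt)/n$. Since $|\sigma(t)-N_{\lfloor t\rfloor}|\le1$, almost surely $\sigma_n(t)\to\mu(Y)t$ locally uniformly. The limit is deterministic, so $(\widetilde P_n,\sigma_n)$ converges jointly. By~\eqref{eq-comp},
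\[
\widetilde P_n\circ\sigma_n\overset{m_Y}{\Longrightarrow}(Z(\mu(Y)t))_{t\ge0}\quad\text{in }(\cD,\cM_1).
\]

At time $t=(r_j+\ell)/n$, the difference $B(n)(W_n-\widetilde P_n\circ\sigma_n)$ is a rotation of $(v_\ell-s_\ell V)\circ F^j$. Between consecutive such times, $W_n$ is constant and $\widetilde P_n\circ\sigma_n$ is affine. Hence
\[
\sup_{t\le T}|W_n(t)-\widetilde P_n(\sigma_n(t))|\le B(n)^{-1}\Bigl(\max_{0\le j\le nT}V^\sharp\circ F^j+1+|v|_\infty\Bigr).
\]
This tends to zero in probability by~\eqref{eq-straight}. So $W_n$ has the stated limit under $m_Y$. By Proposition~\ref{prop-Eag} and~\eqref{eq-inv}, it has this limit under every probability measure absolutely continuous with respect to $m$.

Finally, let $\nu_\delta$ be normalised Haar measure on the ball of radius $\delta$ about $g_0$. Then $W_n$ converges under $P\times\nu_\delta$. For $g$ in this ball, $|W_n(t)(x,g)-W_n(t)(x,g_0)|\le\delta|W_n(t)(x,g_0)|$. The variables $\sup_{t\le T}|W_n(t)|$ do not depend on $g$, and they are tight under $P$. Letting $\delta\to0$ gives convergence under $P\times\delta_{g_0}$, by~\cite[Theorem~3.2]{Bill}.
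\end{proof}

\section{Examples}\label{sec-ex}

From now on, $f$ is the map~\eqref{eq-LSV} and $Y=(\frac12,1]$.

\subsection{The induced system}

Let $x_1=\frac12$, let $x_{k+1}$ be the preimage of $x_k$ in $[0,\frac12]$, and put $I_k=(x_{k+1},x_k]$. If $r(y)=N$, then
\begin{equation}\label{eq-orbit}
y_j:=f^jy\in I_{N-j}\qquad\text{for }1\le j\le N-1 .
\end{equation}
The following facts are standard~\cite{LSV,Young,G04}. We have $x_k\sim\frac12(\alpha/k)^\alpha$. The maps $f^k:I_k\to Y$ have uniformly bounded distortion, in the sense that the logarithms of the derivatives of their inverses are uniformly Lipschitz. The density of $\mu$ is Lipschitz and positive on $[\frac12,1]$. Since $\{r>n\}=(\frac12,\frac12(1+x_n)]$,
\begin{equation}\label{eq-tail}
\mu_Y(r>n)\sim K_Yn^{-\alpha},\qquad K_Y=K/\mu(Y).
\end{equation}

We take $\beta$ to consist of the intervals $a_N=\{r=N\}$. Let $\eta'\in(0,1]$ be a common H\"older exponent for $h$ and $v$. Fix $\epsilon\in(0,\alpha-1)$ and set $d_Y(y,y')=|y-y'|^{\epsilon\eta'}$. As $F'\ge2$, hypothesis (H1) holds. As $f'\ge1$, we have $|f^jy_a-f^jy'_a|\le|y-y'|$ for $j\le r(a)$. Hence
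\[
|H(y_a)-H(y'_a)|+r(a)^{-1}|V(y_a)-V(y'_a)|\le C\min\{1,r(a)|y-y'|^{\eta'}\}\le Cr(a)^\epsilon d_Y(y,y').
\]
Thus (H2) holds for all H\"older $h$ and $v$. The remaining hypotheses are checked as follows.

\begin{proposition}\label{prop-DA}
Let $s\in[0,1-\alpha/2]$, $R=r^{1-s}$ and $p=\alpha/(1-s)$. Suppose that $|V|\le CR$. Suppose also that there are $u\in\R^d$ and $\delta_n\to0$ such that, for large $n\in\cN$,
\begin{equation}\label{eq-dir}
\dist\bigl(V(y)/R(y),Gu\bigr)\le\delta_n\quad\text{whenever }n^{\delta_n}\le R(y)\le n .
\end{equation}
Then (H3) and~\eqref{eq-DA} hold with $B=B_p$ and $Z(t)=Z_{p,u}(K_Yt)$. If $\dist(V/R,Gu)\to0$ uniformly as $r\to\infty$, then one can take $\cN=\N$.
\end{proposition}

\begin{proof}
By~\eqref{eq-tail}, $\mu_Y(R>t)\sim K_Yt^{-p}$. Integration by parts gives (H3). With $\bar k$ as in~\eqref{eq-Lambda}, it also gives
\begin{equation}\label{eq-kbar}
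n\int\bar k(R/B(n))\,d\mu_Y\to\Lambda_Z(k).
\end{equation}
For $p=2$, this uses $\int_{\{R\le\delta B(n)\}}R^2\,d\mu_Y\sim K_Y\log n$ and $n\int_{\{R>\delta B(n)\}}R/B(n)\,d\mu_Y\to0$ for each $\delta>0$.

The contribution of $\{R>n\}$ to $n\int\rho(R/B(n))\,d\mu_Y$ is $O(n^{2-p-1/p})$. The contribution of $\{R<n^{\delta_n}\}$ is $O(n^{1-2/p+2\delta_n})$ if $p<2$, and $O(\delta_n+1/\log n)$ if $p=2$. All of these tend to zero. On the remaining set, \eqref{eq-dir}, \eqref{eq-k} and invariance of $\nu$ give
\[
\Bigl|\int_Gk(gV/B(n))\,d\nu(g)-\bar k(R/B(n))\Bigr|\le C\delta_n\,\rho(R/B(n)).
\]
So~\eqref{eq-DA} follows from~\eqref{eq-kbar} and (H3). For the last statement, let $\delta_n$ tend to zero sufficiently slowly.
\end{proof}

The next lemma isolates the part of $v(0)$ that is not averaged out by the rotation $h_*$. This is the mechanism behind the suppression results of~\cite{GM13,GM16}. Here and below, $o(\cdot)$ and $O(\cdot)$ are uniform over $y\in a_N$ as $N\to\infty$.

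\begin{lemma}\label{lem-avg}
For $y\in a_N$, we have $\max_{\ell\le N}\bigl|v_\ell(y)-\sum_{j<\ell}h_j(y)w\bigr|=o(N)$.
\end{lemma}

\begin{proof}
Since $h_*$ is orthogonal, $v(0)-w=(h_*-I)z$ for some $z\in\R^d$. Then
\[
h_jv(y_j)-h_jw=(h_{j+1}z-h_jz)+h_j\bigl(h_*-h(y_j)\bigr)z+h_j\bigl(v(y_j)-v(0)\bigr).
\]
The first term telescopes. The other two sum to $o(N)$, by~\eqref{eq-orbit} and continuity of $h$ and $v$ at $0$.
\end{proof}

\subsection{Straight excursions}

If $\fz w=0$, then every rotation near $h_*$ has a fixed vector near $w$. The excursion follows this slowly moving axis, as in the adiabatic theorem~\cite{Kato}. The following lemma makes this precise and covers all three cases in the definition of $\eta_*$.

\begin{lemma}\label{lem-axis}
Let $h\in C^\eta$ with $\eta>\eta_*$. There are $M\ge1$ and a continuous map $\omega:[0,x_M]\to\R^d$ with $\omega(0)=w$ such that
\[
\sum_{k>M}e_k<\infty,\qquad\text{where}\quad e_k=\sup_{x\in I_k}|h(x)\omega(fx)-\omega(x)| .
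\]
\end{lemma}

\begin{proof}
If $\fg w=0$, then $G$ fixes $w$ and we take $\omega\equiv w$. If $\fz w\neq0$, we again take $\omega\equiv w$. Then $e_k\le\sup_{I_k}|h-h_*|\,|w|\le Ck^{-\alpha\eta}$, and $\alpha\eta>1$.

In the remaining case, $\fz w=0$ and $(1+\alpha)\eta>1$. Give $\fg$ an $\Ad$-invariant inner product and consider the map
\[
\fz^\perp\times\fz\to G,\qquad (A,A')\mapsto e^Ae^{A'}h_*e^{-A}.
\]
Its derivative at the origin is $(A,A')\mapsto\bigl((I-\Ad h_*)A+A'\bigr)h_*$. This is invertible, because $\Ad h_*$ is orthogonal with fixed space $\fz$. By the inverse function theorem, for $x$ near $0$ we can write
\[
h(x)=e^{A(x)}e^{A'(x)}h_*e^{-A(x)},
\]
where $A$ is $C^\eta$ and $A(0)=0$. Set $\omega(x)=e^{A(x)}w$. Since $A'(x)w=0$, we have $h(x)\omega(x)=\omega(x)$. Therefore, for $x\in I_k$,
\[
|h(x)\omega(fx)-\omega(x)|=|\omega(fx)-\omega(x)|\le C|fx-x|^\eta\le Ck^{-(1+\alpha)\eta},
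\]
which is summable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-pos}]
Let $y\in a_N$ with $N$ large, and let $1\le j\le N-\sqrt N$. Then
\[
|h_j\omega(y_j)-h(y)\omega(y_1)|
=\Bigl|\sum_{i=1}^{j-1}h_i\bigl(h(y_i)\omega(y_{i+1})-\omega(y_i)\bigr)\Bigr|
\le\sum_{k\ge\sqrt N}e_k=o(1).
\]
Also $\omega(y_j)=w+o(1)$ in this range, so $h_j(y)w=h(y)w+o(1)$. The other values of $j$ number $O(\sqrt N)$. By Lemma~\ref{lem-avg},
\[
\max_{\ell\le N}|v_\ell(y)-\ell\,h(y)w|=o(N).
\]
Hence Proposition~\ref{prop-DA} applies with $s=0$, $u=w$ and $\cN=\N$. Taking $s_\ell=\ell/N$ shows that $V^\sharp=o(r)$. For all $\delta,M>0$, it follows from~\eqref{eq-tail} that
\[
\limsup_n n\mu_Y(V^\sharp>\delta B_\alpha(n))\le\limsup_n n\mu_Y(r>MB_\alpha(n))\le K_YM^{-\alpha}.
\]
This proves~\eqref{eq-straight}. Theorem~\ref{thm-main}(c) now gives the result, since $K_Y\mu(Y)=K$.
\end{proof}

\subsection{Spiralling excursions}

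To construct examples we need two preliminary lemmas. The first allows us to prescribe the cocycle freely on $[0,\frac12]$.

\begin{lemma}\label{lem-extend}
Let $\eta\in(0,1]$. Every $C^\eta$ map $h:[0,\frac12]\to G$ extends to a $C^\eta$ map $h:[0,1]\to G$ for which $m$ is ergodic.
\end{lemma}

\begin{proof}
Choose $g_0=I,g_1,\dots,g_J\in G$ generating a dense subgroup. For $y\in a_{2i+1}$, $0\le i\le J$, define
\[
h(y)=g_i\bigl(h(fy)\cdots h(f^{2i}y)\bigr)^{-1}.
\]
Then $h$ is $C^\eta$ on $a_{2i+1}$ and $H\equiv g_i$ there. The closures of these intervals are disjoint from each other and from $[0,\frac12]$. We fill the finitely many gaps with smooth paths in $G$.

Let $u$ be Lipschitz on $Y\times G$. The averages $N^{-1}\sum_{j<N}L^ju$ converge in $L^2$ to the projection $\bar u$ of $u$ onto the $F_H$-invariant functions. By Lemma~\ref{lem-LY} they are uniformly Lipschitz, so $\bar u$ has a Lipschitz version. By continuity, $\bar u(y_a,g)=\bar u(y,gH(y_a))$ for all $a,y,g$.

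For $a=a_1$ this says that $\bar u(\frac12(1+y),g)=\bar u(y,g)$. Iterating, $\bar u(y,g)=\bar u(1,g)$ is independent of $y$. For $a=a_{2i+1}$ we then obtain $\bar u(1,g)=\bar u(1,gg_i)$, so $\bar u$ is constant. Lipschitz functions are dense in $L^2$, so $F_H$ is ergodic, and hence so is $f_h$.
\end{proof}

Let $\kappa:(0,\frac12]\to[1,\infty)$ be the decreasing homeomorphism that maps $I_1$ affinely onto $[1,2)$ and satisfies $\kappa(x)=\kappa(fx)+1$ for $x\le x_2$. Then $\kappa(I_k)=[k,k+1)$. By bounded distortion and the identity $|I_k|=2^\gamma x_{k+1}^{1+\gamma}$,
\begin{equation}\label{eq-kappa}
C^{-1}x^{-\gamma}\le\kappa(x)\le Cx^{-\gamma},\qquad |\kappa'(x)|\le Cx^{-1-\gamma}.
\end{equation}

\begin{lemma}\label{lem-Holder}
Let $s\in(0,1]$. Let $\psi$ be a continuous, piecewise $C^1$, vector-valued function on $[1,\infty)$ with $|\psi(t)|+|\psi'(t)|\le Ct^{-s}$. Then $\psi\circ\kappa$, extended by zero at $0$, is $C^{\eta}$ on $[0,\frac12]$ with $\eta=s/(1+\alpha)$.
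\end{lemma}

\begin{proof}
Note that $\gamma s=(1+\gamma)\eta$. Let $0\le x'<x$ and $t=(x-x')/x^{1+\gamma}$. By~\eqref{eq-kappa}, the increment of $\psi\circ\kappa$ between $x'$ and $x$ is at most $Cx^{\gamma s}$. If $t\le\frac12$, then $x'\ge x/2$ and the increment is at most $Cx^{\gamma s}t$. In both cases it is at most $Cx^{\gamma s}t^\eta=C(x-x')^\eta$.
\end{proof}

Since $G$ is compact and connected, we can write $h_*=e^\Theta$ with $\Theta\in\fg$. Clearly $\Theta\in\fz$.

\medskip
\begin{proof}[Proof of Theorem~\ref{thm-neg}]
We construct a cocycle for which long excursions are straight on some scales and are logarithmic spirals on others.

Let $t_i=\exp(i!)$ for $i\ge1$. Define a continuous function $\zeta:[1,\infty)\to[0,1]$ as follows: $\zeta=0$ on $[1,t_1]$; on $[2t_i,t_{i+1}]$, $\zeta=\zeta_i$, where $\zeta_i=0$ for $i$ even and $\zeta_i=1$ for $i$ odd; and $\zeta$ is affine on each $[t_i,2t_i]$. Then $b(t)=\zeta(t)/t$ satisfies $|b(t)|\le1/t$ and $|b'(t)|\le3/t^2$. Put $h(0)=h_*$ and define $h$ on $(0,\frac12]$ according to the case.

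\emph{Case 1: $\fz w\ne0$.} Choose $A\in\fz$ with $Aw\ne0$ and set
\[
h(x)=e^{b(\kappa(x))A}h_* .
\]
By~\eqref{eq-kappa}, $|h'(x)|\le Cx^{\gamma-1}$, so $h\in C^\gamma$.

\emph{Case 2: $\fz w=0$.} Choose $A\in\fg$ with $Aw\neq0$ and set
\[
h(x)=e^{\kappa(x)\Theta}\,e^{b(\kappa(x))A}\,e^{-(\kappa(x)-1)\Theta}.
\]
Lemma~\ref{lem-Holder} applies to $h-h_*$ with $s=1$, so $h\in C^{\gamma/(1+\gamma)}$.

In each case we extend $h$ to $[0,1]$ by Lemma~\ref{lem-extend}. For $y\in a_N$ and $1\le j\le N-1$, we claim that
\begin{equation}\label{eq-spiral}
h_j(y)w=c(y)\,e^{\vartheta_jA}w,\qquad \vartheta_j=\sum_{l=1}^{j-1}b(\kappa(y_l)),
\end{equation}
where $c(y)\in G$ does not depend on $j$. In Case~1 this holds with $c(y)=h(y)$, since $A$ commutes with $h_*$ and $h_*w=w$. In Case~2 the product telescopes, because $\kappa(y_l)-1=\kappa(y_{l+1})$. As $\Theta w=0$, the claim holds with $c(y)=h(y)e^{\kappa(y_1)\Theta}$.

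Suppose now that $t_i^2\le N\le t_{i+1}$ and $1\le j\le N-2\sqrt N$. For $1\le l<j$ we have $\kappa(y_l)\in[N-l,N-l+1)\subset[2t_i,t_{i+1}]$. Hence
\[
\vartheta_j=\zeta_i\log\frac N{N-j}+O(N^{-1/2}).
\]
By Lemma~\ref{lem-avg}, \eqref{eq-spiral} and convergence of Riemann sums,
\[
\frac{V(y)}N=c(y)\int_0^1e^{\zeta_iA\log(1/t)}w\,dt+o(1)=c(y)(I-\zeta_iA)^{-1}w+o(1).
\]

Set $w'=(I-A)^{-1}w$. Since $A$ is skew-symmetric, $|w|^2=|w'|^2+|Aw'|^2$. If $Aw'=0$, then $w=w'$ and $Aw=0$, contrary to the choice of $A$. So $|w'|<|w|$.

Let $n_i=\lfloor t_{i+1}\rfloor$, so that $t_i^2\le n_i^{3/(i+1)}$. Then~\eqref{eq-dir} holds with $s=0$ and $u=w$ along $\{n_i:i\text{ even}\}$, and with $s=0$ and $u=w'$ along $\{n_i:i\text{ odd}\}$. By Proposition~\ref{prop-DA} and Theorem~\ref{thm-main}(b), $\phi_n/B_\alpha(n)$ converges in distribution to $Z_{\alpha,w}(K)$ along the first sequence and to $Z_{\alpha,w'}(K)$ along the second.

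These laws are different. Indeed, for $\alpha<2$ the L\'evy measure of $Z_{\alpha,u}(K)$ gives mass $K|u|^\alpha$ to the complement of the unit ball, and for $\alpha=2$ the covariance matrix has trace $K|u|^2$.
\end{proof}

\subsection{Rotations without fixed vectors}

\begin{proof}[Proof of Theorem~\ref{thm-even}]
\textbf{a)} By~\cite[Theorem~1.10]{GM16}, the WIP with Brownian limit holds for H\"older $h$ and $v$, under our standing assumptions, provided that $\max_{\ell\le r}|v_\ell|\in L^2(\mu_Y)$. We verify this condition.

For $M$ large, $z(x)=(h(x)-I)^{-1}v(x)$ is defined and $C^\eta$ on $[0,x_M]$. For $y\in a_N$ and $1\le j\le N-M$,
\[
h_jv(y_j)=h_{j+1}z(y_j)-h_jz(y_j).
\]
Summation by parts gives
\[
\max_{\ell\le N}|v_\ell(y)|\le C+\sum_{1\le j<N-M}|z(y_{j+1})-z(y_j)|\le C\sum_{k=1}^Nk^{-(1+\alpha)\eta}.
\]
The inequality $\eta>\eta_0$ is equivalent to $1-(1+\alpha)\eta<\alpha/2$. So the right-hand side is $O(N^q)$ for some $q<\alpha/2$, and $r^q\in L^2$ by~\eqref{eq-tail}.

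\textbf{b)} Let $s=(1+\alpha)\eta\in(0,1-\alpha/2]$. Take $h\equiv h_*$ on $[0,\frac12]$, and extend it by Lemma~\ref{lem-extend}. Fix a unit vector $u$. Set $v(0)=0$ and
\[
v(x)=\kappa(x)^{-s}e^{\kappa(x)\Theta}u,\qquad 0<x\le\tfrac12,
\]
and let $v$ be constant on $[\frac12,1]$. Then $v\in C^\eta$ by Lemma~\ref{lem-Holder}. Also $\int\phi\,dm=0$, because $G$ has no nonzero fixed vector.

For $y\in a_N$ and $1\le j\le N-1$, we have $h_j(y)=h(y)e^{(j-1)\Theta}$ and $\kappa(y_j)+j-1=\kappa(y_1)$. Therefore
\[
h_j(y)v(y_j)=\kappa(y_j)^{-s}\,c(y)u,\qquad c(y)=h(y)e^{\kappa(y_1)\Theta}\in G .
\]
After its first step, the excursion thus moves monotonically along a line. Hence $V^\sharp$ is bounded and
\[
V(y)=\frac{N^{1-s}}{1-s}\,c(y)u+O(1).
\]
By Proposition~\ref{prop-DA} and Theorem~\ref{thm-main}(c), $\phi_{\lfloor nt\rfloor}/B_p(n)$ converges weakly in $(\cD,\cM_1)$ to $Z_{p,u/(1-s)}(Kt)$.
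\end{proof}

\end{document}
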